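\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\Sy}{\mathcal S}
\newcommand{\D}{\mathrm d}
\newcommand{\T}{\mathsf T}
\newcommand{\N}{\mathsf N}
\newcommand{\CL}{C_{\mathsf{LOI}}}
\newcommand{\Mean}{\mathsf{Mean}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Subpolynomial Sampling of Non-Smooth Targets\\ from Poincar\'e to Log-Sobolev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
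\maketitle

\begin{abstract}
It was recently discovered that a well-conditioned density $\pi\propto\exp(-V)$ on $\R^d$ can be sampled with $d^{o(1)}$ gradient queries if $\nabla V$ is Lipschitz. We show that the same holds for weakly smooth potentials and for the standard non-smooth models of statistics. We replace the Lipschitz constant by a \emph{form smoothness} constant $\beta$, which compares the average Hessian of $V$ under a test density with the Fisher information matrix of that density. Under a Lata\l{}a--Oleszkiewicz inequality of order $\alpha$ and constant $C$, and from a start with R\'enyi divergence $\Delta$, we sample with $(1+\beta C)\,\Delta^{2/\alpha-1}$ queries, up to a factor which is subpolynomial in all parameters. The linear dependence on $\beta C$ is optimal. Consequently, H\"older continuity of $\nabla V$ costs no power of the dimension, and well-conditioned posteriors with $\ell_1$, total variation or hinge terms can be sampled in almost linear time.
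\end{abstract}

\section{Introduction}

We study the number of evaluations of $\nabla V$ needed to sample from $\pi\propto\exp(-V)$ on $\R^d$. Two kinds of assumptions enter such a bound. A global one, such as a functional inequality, determines how long an ideal dynamics must run. A local one, such as smoothness of $V$, determines the cost of simulating it. This paper is about how little is needed locally.

\paragraph{Sampling under functional inequalities.}
Following Vempala and Wibisono~\cite{VW19}, Chewi, Erdogdu, Li, Shen and Zhang~\cite{CELSZ} analyzed Langevin Monte Carlo (LMC) under two assumptions only. The first is a Lata\l{}a--Oleszkiewicz inequality of order $\alpha\in[1,2]$, which ranges from Poincar\'e ($\alpha=1$) to log-Sobolev ($\alpha=2$). The second is $s$-H\"older continuity of $\nabla V$. From a start with R\'enyi divergence $\widetilde O(d)$, they showed that the Langevin diffusion mixes in time $\widetilde O(d^{2/\alpha-1})$, whereas their bound for LMC is $\widetilde O(d^{(2/\alpha)(1+1/s)-1/s})$. They asked how sharp this is and what other algorithms can achieve. The proximal sampler~\cite{LST21,CCSW22}, implemented as in~\cite{FYC23,CCDR26}, reduces the gap between queries and mixing time to a factor $d^{s/(1+s)}$.

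\paragraph{Subpolynomial complexity for smooth potentials.}
For $s=1$ this gap has now essentially disappeared. Following a series of improvements in the exponent of $d$ (see~\cite{CCLZ26}), OpenAI~\cite{Ope26} proved that $d^{o(1)}$ queries suffice when $I\preceq\nabla^2V\preceq2I$. Guo, Yuan, He, Liang, Tao and Chen~\cite{Guo26} extended this to smooth targets with a log-Sobolev or Poincar\'e inequality. Zou and Wang~\cite{ZW26} identify the cost at fixed conditioning as $\exp((\log d)^{1/2+o(1)})$. These results all require a pointwise bound on $\nabla^2V$.

\paragraph{Towards non-smooth potentials.}
Many standard potentials have no such bound: $\sum_i|x_i|^\alpha$ for $\alpha<2$, the Lasso, total variation priors, and hinge or quantile losses. H\"older continuity also describes them poorly. Functional inequalities tensorize but H\"older constants do not; for instance, $\|x\|_1$ has Lipschitz constant $\sqrt d$. The usual remedies cost a power of $d$ as well. Smoothing the kinks~\cite{DMP18} creates a polynomially large Hessian, and the composite sampler of~\cite{LC26} takes $\widetilde O(\sqrt d)$ steps even with an exact sampling oracle for the non-smooth term.

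\subsection{Contributions}

\paragraph{A smoothness condition which tensorizes.}
We only ask that $\|\E_\mu\nabla^2V\|\le\beta+\sqrt{\beta\,\|\I(\mu)\|}$ for all test densities $\mu$, where $\I(\mu)$ is the Fisher information matrix. This covers smooth, weakly smooth and Lipschitz potentials, and it holds for $\|x\|_1$ with $\beta=1$ (Proposition~\ref{prop:calculus}).

\paragraph{Sampling at the cost of the mixing time.}
Our main result (Theorem~\ref{thm:main}) is a sampler whose query complexity is $\beta$ times the continuous-time mixing bound of~\cite{CELSZ}, up to a subpolynomial factor. Convexity is not assumed. The pointwise modulus of continuity of $\nabla V$ enters only through the subpolynomial factor, so kinks can be rounded off at a polynomially small scale almost for free. The dependence on $\beta$ and on the constant in the functional inequality is optimal (Proposition~\ref{prop:lower}).

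\paragraph{Consequences.}
In the setting of~\cite{CELSZ} we obtain the rate $d^{2/\alpha-1+o(1)}$ for every $s>0$ (Corollary~\ref{cor:holder}). For well-conditioned non-smooth regression posteriors we obtain $d^{o(1)}$ matrix--vector products from a cold start (Corollary~\ref{cor:regression}). To our knowledge, the earlier guarantees for both classes lose a power of $d$.

\subsection{Notation and organization}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\N(x,v)$ for the Gaussian with mean $x$ and covariance $vI$, and $W_1$ for the $1$-Wasserstein distance. The R\'enyi divergence of order two is $\mathcal R_2(\mu\,\|\,\pi)=\log\int\mu^2/\pi$. The Fisher information matrix of a density is $\I(\mu)=\int\nabla\mu\,\nabla\mu^\T/\mu$. Algorithms may use exact real arithmetic and draw Gaussian variables.

Section~\ref{sec:assumptions} introduces the assumptions, Section~\ref{sec:results} states the results, and Section~\ref{sec:applications} gives applications. Section~\ref{sec:overview} outlines the argument and identifies the ideas taken from earlier work. The proofs are in Section~\ref{sec:proofs} and the appendix.

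\section{Functional inequalities and form smoothness}\label{sec:assumptions}

\subsection{Lata\l{}a--Oleszkiewicz inequalities}

The measure $\pi$ satisfies the inequality of order $\alpha\in[1,2]$ with constant $\CL$ if, for all smooth $f\ge0$ and $q\in(1,2)$,
\begin{equation}\label{eq:loi}\tag{$\mathsf{LOI}$}
\E_\pi f^2-(\E_\pi f^q)^{2/q}\le\CL\,(2-q)^{2(1-1/\alpha)}\,\E_\pi|\nabla f|^2 .
\end{equation}
Up to universal constants, orders $1$ and $2$ are the Poincar\'e and log-Sobolev inequalities. The inequality tensorizes and holds for $\N(0,v)$ with constant $v$. Adding a function of oscillation $H$ to $V$ multiplies the constant by at most $e^H$~\cite{LO00,Cha04}.

The proximal sampler with step size $\tau$ is the Gibbs sampler for the density proportional to $\pi(x)\exp(-|x-y|^2/2\tau)$. We use the following consequence of~\cite[Theorems 3 and 5]{CCSW22}.

\begin{theorem}[\cite{CCSW22}]\label{thm:prox}
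Assume~\eqref{eq:loi} and $\mathcal R_2(\mu_0\,\|\,\pi)\le\Delta$ with $\Delta\ge1$. Started from $\mu_0$, the proximal sampler reaches $\mathcal R_2(\cdot\,\|\,\pi)\le\varepsilon^2$ after $O((1+\CL/\tau)\,\Delta^{2/\alpha-1}\log(2\Delta/\varepsilon))$ steps.
\end{theorem}

\subsection{Form smoothness}

We say that $V$ is \emph{$(L,M)$-form smooth} if every smooth compactly supported probability density $\mu$ satisfies
\begin{equation}\label{eq:fs}\tag{$\mathsf{FS}$}
\Bigl\|\int V\,\nabla^2\mu\Bigr\|\le L+M\,\|\I(\mu)\|^{1/2}.
\end{equation}
For $V\in C^2$ the left side is $\|\E_\mu\nabla^2V\|$. We say \emph{$\beta$-form smooth} when $(L,M)=(\beta,\sqrt\beta)$, so one can always take $\beta=\max\{L,M^2\}$. The name refers to form bounds for singular potentials of Schr\"odinger operators; \eqref{eq:fs} is a matrix analogue of the subordination inequalities studied in~\cite{MV05}. It allows infinite curvature on thin sets, because a density with bounded Fisher information cannot concentrate there.

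\begin{proposition}\label{prop:calculus}
\begin{enumerate}
\item If $\nabla V$ is $L$-Lipschitz, then $V$ is $(L,0)$-form smooth. If $V$ is $M$-Lipschitz, then it is $(0,M)$-form smooth.
\item If $|\nabla V(x)-\nabla V(y)|\le L\,|x-y|^s$ for all $x,y$, then $V$ is $L^{2/(1+s)}$-form smooth.
\item Let $V(x)=\sum_iV_i(A_ix)$, where each $A_i$ has orthonormal rows and $V_i$ is $(L_i,M_i)$-form smooth. Then $V$ is $(L,M)$-form smooth with $L=\|\sum_iL_iA_i^\T A_i\|$ and $M=\|\sum_iM_iA_i^\T A_i\|$.
\item Averages of translates of $V$ satisfy~\eqref{eq:fs} with the same constants as $V$.
\end{enumerate}
\end{proposition}

\section{Main results}\label{sec:results}

Besides form smoothness, we need some modulus of continuity for the gradient. For constants $s\in(0,1]$ and $K\ge1$, assume that
\begin{equation}\label{eq:modulus}
|\nabla V(x)-\nabla V(y)|\le K\sqrt\beta\,(z^s+z),\qquad z=\sqrt\beta\,|x-y| .
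\end{equation}
The constant $K$ may be polynomially large in $d$ and $1/\varepsilon$ without changing the rate below.

\begin{theorem}\label{thm:main}
For all $\delta,s\in(0,1]$ there is $C_{\delta,s}<\infty$ with the following property. Let $V$ be $\beta$-form smooth and satisfy~\eqref{eq:modulus}, and let $\pi$ satisfy~\eqref{eq:loi} of order $\alpha$. Let $\mathcal R_2(\mu_0\,\|\,\pi)\le\Delta$ with $\Delta\ge1$, let $\varepsilon\in(0,1)$, and put
\[
\kappa=1+\beta\,\CL,\qquad\Lambda=dK\kappa\Delta/\varepsilon .
\]
Given these parameters and one draw from $\mu_0$, an algorithm outputs a point whose law is within total variation distance $\varepsilon$ of $\pi$. On every run it evaluates $\nabla V$ at most
\[
N=C_{\delta,s}\,\kappa\,\Delta^{2/\alpha-1}\,\Lambda^\delta
\]
times, and it uses $O(dN)$ further arithmetic operations and scalar Gaussian draws.
\end{theorem}

If $\nabla V$ is $s$-H\"older, then~\eqref{eq:modulus} holds with $K=1$ for the value of $\beta$ in Proposition~\ref{prop:calculus}.

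\begin{corollary}\label{cor:holder}
Assume~\eqref{eq:loi} and that $\nabla V$ is $s$-H\"older with constant $L$. With $\kappa=1+L^{2/(1+s)}\CL$, sampling to accuracy $\varepsilon$ takes at most $C_{\delta,s}\,\kappa\,\Delta^{2/\alpha-1}(d\kappa\Delta/\varepsilon)^\delta$ gradient queries.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
Source & Smoothness & Order & Complexity\\
\hline
\rule{0pt}{1.1\normalbaselineskip}\cite{CELSZ} & $s\in(0,1]$ & $\alpha\in[1,2]$ & $d\,(\kappa\Delta^{2/\alpha-1})^{1+1/s}/\varepsilon^{2/s}$\\
\cite{FYC23,CCDR26} with \cite{CCSW22} & $s\in(0,1]$ & $\alpha\in[1,2]$ & $d^{s/(1+s)}\,\kappa\Delta^{2/\alpha-1}$\\
\cite{Guo26} & $s=1$ & $\alpha\in\{1,2\}$ & $\Lambda^{o(1)}\,\kappa\Delta^{2/\alpha-1}$\\
\textbf{Corollary~\ref{cor:holder}} & $s\in(0,1]$ & $\alpha\in[1,2]$ & $\Lambda^{o(1)}\,\kappa\Delta^{2/\alpha-1}$\\
\hline
\end{tabular}
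\caption{Queries for total variation error $\varepsilon$, omitting logarithms. The first row also holds in R\'enyi divergence, and the second is polylogarithmic in $1/\varepsilon$. Our bound has neither feature.}
\end{table}

With $\Delta=\widetilde O(d)$, as in~\cite[Appendix A]{CELSZ}, the rate is $d^{2/\alpha-1+o(1)}$. By~\cite{ZW26}, the factor $\Lambda^\delta$ cannot be replaced by a polylogarithm. A standard needle argument shows that the exponent of $\kappa$ is optimal whenever $s+1\ge\alpha$, which is the range in which the assumptions of the corollary are compatible.

\begin{proposition}\label{prop:lower}
Let $s+1\ge\alpha$ and $d\ge2$. There is a class of targets as in Corollary~\ref{cor:holder}, with $\kappa\le2^dd^{O(1)}$, a common initial law and $\Delta=O(1)$, on which every algorithm with total variation error $1/10$ needs a budget of $\Omega(2^d)$ queries to $(V,\nabla V)$.
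\end{proposition}

We do not prove a lower bound for the factor $\Delta^{2/\alpha-1}$.

\section{Applications}\label{sec:applications}

\subsection{Non-smooth regression}

\begin{corollary}\label{cor:regression}
Let $V(x)=f(x)+\sum_i\psi_i(\langle a_i,x\rangle)$, where $\mathfrak mI\preceq\nabla^2f\preceq LI$ with $\mathfrak m>0$, the $a_i$ are unit vectors, and $\psi_i$ is convex and $M_i$-Lipschitz. Put $M=\|\sum_iM_ia_ia_i^\T\|$ and $\kappa=(L+M^2)/\mathfrak m$. Given the minimizer of $f$, one can sample to accuracy $\varepsilon$ in $C_\delta\,\kappa\,(d\kappa/\varepsilon)^\delta$ steps. A step evaluates $\nabla f$ once and each $\psi_i$ twice, and multiplies a vector by the matrix with rows $a_i$ and another by its transpose.
\end{corollary}

\begin{proof}
Taking traces gives $\sum_iM_i\le dM$. Replace each $\psi_i$ by its moving average over a window of length $w=\varepsilon/(10dM)$. This preserves convexity and the constants $M_i$, and changes $V$ by at most $\varepsilon/10$. The new derivative is a difference quotient of $\psi_i$ and is $(2M_i/w)$-Lipschitz. Hence we can take $\beta=L+M^2$, $s=1$ and $K=O(d/\varepsilon)$. Strong convexity gives~\eqref{eq:loi} with $\alpha=2$ and $\CL=O(1/\mathfrak m)$. Since $V-f$ is $dM$-Lipschitz, a Gaussian integral shows that $\mu_0=\N(\arg\min f,1/L)$ has $\Delta=O(d^2\kappa)$. Apply Theorem~\ref{thm:main}.
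\end{proof}

For the Lasso penalty $\lambda\|x\|_1$ we have $M=\lambda$. For the total variation penalty $\lambda\sum_{i\sim j}|x_i-x_j|$ on a graph of bounded degree, $M=O(\lambda)$. For hinge or quantile losses with $O(d)$ covariates drawn uniformly from the sphere, $M=O(1)$ with high probability. In each case, if $\kappa$ and $\varepsilon$ are fixed, a sample costs $d^{o(1)}$ passes over the data.

\subsection{Examples}

\begin{example}[product potential in an unknown basis]
Let $V(x)=\sum_i|\langle e_i,x\rangle|^\alpha$ for an unknown orthonormal basis and $\alpha\in(1,2)$. Then $\CL=O(1)$ and $\beta=O(1)$, while $s=\alpha-1$ and the H\"older constant has order $d^{1-\alpha/2}$. From a start with $\Delta=O(1)$, the second row of the table gives $\widetilde O(d^{1/\alpha})$ queries. Theorem~\ref{thm:main} gives $d^{o(1)}$.
\end{example}

\begin{example}[a smooth potential with linear growth]
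Form smoothness can also help when $\nabla V$ is Lipschitz. For $V(x)=\sqrt{1+|x|^2}$, the Lipschitz constant of $\nabla V$ is $1$ and the Poincar\'e constant has order $d$~\cite{Bob03}. However, $\|\nabla^2V(x)\|\le1/|x|$, and
\[
(d-1)\,\E_\mu|x|^{-1}=\E_\mu\operatorname{div}(x/|x|)\le(d\,\|\I(\mu)\|)^{1/2}.
\]
So $\beta=O(1/d)$ and $\kappa=O(1)$. With $\Delta=\widetilde O(d)$ we get $d^{1+o(1)}$ queries, compared with $\widetilde O(d^4)$ in~\cite{CELSZ} and $d^{2+o(1)}$ from~\cite{Guo26}.
\end{example}

\section{Technical overview}\label{sec:overview}

\subsection{Noisy scores along the heat flow}

Let $g_t=-\nabla\log(\pi*\N(0,t))$. We first show that form smoothness makes $g_t$ Lipschitz with constant $O(\sqrt{\beta/t})$. Bounds of this order are known for log-Lipschitz perturbations~\cite{FMS23,BP24}, but they involve the Euclidean Lipschitz constant of the perturbation. We use an induction over dyadic values of $t$.

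The architecture of the sampler comes from~\cite{Ope26}. In particular, we take three ideas from that paper. One should compute $g_t$ up to \emph{Gaussian} noise, which can be absorbed into noise that is needed anyway. A stationary flow with a skew drift turns a time average into such a Gaussian. Finally, derivatives along the flows are controlled by the operator norms of all flattenings of the derivative tensors. High-order integration with smoothed gradients also appears in~\cite{CCLZ26}, and our outer loop follows~\cite{Guo26}.

\subsection{A recursion over scales}

The local sampler of~\cite{Ope26} requires the step size times the Lipschitz constant of $\nabla V$ to be small. For our potentials this would force a polynomially small step. We instead reduce a noisy evaluation of $g_t$ to a \emph{constant} number of noisy evaluations of $g_{r^2t}$, where $r$ is a tiny negative power of $\Lambda$. After a constant number of reductions, the scale is so small that $g_t$ can be replaced by $\nabla V$.

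Two features make this work. First, a Gaussian step of variance $t$ changes each component of $g_t$ by about $\sqrt t\cdot\sqrt{\beta/t}=\sqrt\beta$. This is independent of $t$, so one noise level serves at every scale. Second, the evaluation points depend on other scores, which we record as unknowns in a contractive system of equations. Errors are propagated only through exact solutions of these systems. They never pass through $\nabla V$, whose Lipschitz constant therefore affects only the number of scales.

To obtain the reduction, we transport a Gaussian measure around a thin closed loop in a two-parameter family of posterior laws. The derivative with respect to the width of the loop is a vector field which preserves the Gaussian. Its second component is a fine-scale score minus the desired coarse-scale score.

\section{Proofs and further technical details}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:calculus}}

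Fix a unit vector $e$. We have $\int V\partial_e^2\mu=-\int\partial_eV\,\partial_e\mu$ and $\int|\partial_e\mu|\le\|\I(\mu)\|^{1/2}$. This proves the second claim of part 1, and the first is immediate.

For part 2, let $f(x)=(V(x+we)-V(x))/w$. Then $|f-\partial_eV|\le Lw^s$ and $|\partial_ef|\le Lw^{s-1}$. Hence $|\int\partial_eV\,\partial_e\mu|\le Lw^{s-1}+Lw^s\|\I(\mu)\|^{1/2}$. Take $w=L^{-1/(1+s)}$.

For part 3, let $\mu_i$ be the image of $\mu$ under $A_i$. Its score is a conditional expectation of $A_i\nabla\log\mu$, so $\|\I(\mu_i)\|\le\|\I(\mu)\|$. Thus
\[
\Bigl|\int V_i(A_ix)\,\partial_e^2\mu\Bigr|=\Bigl|\int V_i\,\partial^2_{A_ie}\mu_i\Bigr|\le|A_ie|^2\,\bigl(L_i+M_i\|\I(\mu)\|^{1/2}\bigr),
\]
and we sum over $i$. Part 4 holds because $\I$ is translation invariant. \qed

\subsection{The score along the heat flow}\label{sec:heat}

We now begin the proof of Theorem~\ref{thm:main}. By rescaling, assume $\beta=1$. We only use $\Lambda$ as an upper bound for $dK\kappa\Delta/\varepsilon$, so we may assume that it exceeds any given constant depending on $\delta$ and $s$.

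Replace $V$ by $V*\N(0,\sigma_0^2)$, where $\sigma_0=\Lambda^{-1-22/s}$. By~\eqref{eq:modulus}, both $V$ and $\nabla V$ change uniformly by at most $2K(\sigma_0\sqrt d)^s\le\Lambda^{-20}$. So $\pi$ changes by $O(\Lambda^{-20})$ in total variation, and $\CL$ and $\Delta$ at most double. The new potential is smooth and $1$-form smooth. Testing~\eqref{eq:fs} for the old potential against Gaussians gives
\[
\|\nabla^2V\|\le B\coloneqq1+1/\sigma_0 .
\]
Here and below, \eqref{eq:fs} is extended beyond compact support by the cutoff $\mu\mapsto\zeta(\cdot/R)^2\mu$ with $R\to\infty$. From now on $V$ and $\pi$ denote the smoothed objects, and the oracle returns $\nabla V$ up to an error of norm $\Lambda^{-20}$.

Define $V_t$ by $e^{-V_t}=e^{-V}*\N(0,t)$, and let $g_t=\nabla V_t$ and $\pi_t\propto e^{-V_t}$. For $0\le t'<t$ let
\[
\pi_{t\to t'}(x\mid y)\propto\exp\Bigl(-V_{t'}(x)-\frac{|x-y|^2}{2(t-t')}\Bigr).
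\]
These are the backward transition kernels of Brownian motion started from $\pi$. For $X\sim\pi_{t\to t'}(\cdot\mid y)$, differentiation under the integral gives
\begin{equation}\label{eq:tweedie}
g_t(y)=\E g_{t'}(X)=\frac{y-\E X}{t-t'},\qquad
\nabla g_t(y)=\E\nabla g_{t'}(X)-\cov g_{t'}(X)=\frac{I}{t-t'}-\frac{\cov X}{(t-t')^2}.
\end{equation}

\begin{lemma}\label{lem:lip}
Let $v_*=1+50\lceil\log_2(2B^2)\rceil$. For $0<t\le v_*^{-2}$, the map $g_t$ is $(5/\sqrt t)$-Lipschitz.
\end{lemma}

\begin{proof}
Let $\mu=\pi_{t\to0}(\cdot\mid y)$ with $t\le1$, and let $e=\|\E_\mu\nabla^2V\|$. Integration by parts gives $\I(\mu)=I/t+\E_\mu\nabla^2V$. Then~\eqref{eq:fs} yields $e\le2t^{-1/2}+\sqrt e$, and so $e\le4t^{-1/2}$. Put $v(t)=\sup_y\|\cov_\mu\nabla V\|$. By~\eqref{eq:tweedie},
\begin{equation}\label{eq:lipv}
\|\nabla g_t\|\le4t^{-1/2}+v(t).
\end{equation}
It remains to show that $v(t)\le v_*$ for $t\le v_*^{-2}$.

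If $t\le1/(2B^2)$, then $\mu$ is strongly log-concave with Poincar\'e constant at most $2t$. Hence $v(t)\le2tB^2\le1$. Next suppose that $v(t)\le v_*\le t^{-1/2}$. By~\eqref{eq:lipv}, $\|\nabla g_t\|\le5t^{-1/2}\le1/(2t)$, so $\pi_{2t\to t}(\cdot\mid y)$ has Poincar\'e constant at most $2t$. The law of total variance gives
\[
v(2t)\le v(t)+2t\cdot25/t=v(t)+50 .
\]
At most $\lceil\log_2(2B^2)\rceil$ doublings reach any $t\le v_*^{-2}$ from the initial range.
\end{proof}

For a tensor $T$ of order at least two, let $\|T\|_*$ be the largest operator norm of a matrix obtained by dividing its slots into two nonempty groups. We use the following cumulant bound from~\cite[Section 3.1]{Ope26}. If a random vector has a finite moment generating function near zero and satisfies a Poincar\'e inequality with constant $P$, then its cumulant tensor of order $m\ge2$ has $\|\cdot\|_*$-norm at most $C_mP^{m/2}$, in every dimension.

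\begin{lemma}\label{lem:jets}
For $m\ge2$ and $t\le v_*^{-2}$, we have $\|\nabla^mV_t\|_*\le C_m\,t^{-(m-1)/2}$.
\end{lemma}

\begin{proof}
Let $X\sim\pi_{t\to t/2}(\cdot\mid y)$. By Lemma~\ref{lem:lip} this law has Poincar\'e constant at most $t$, so $(g_{t/2}(X),X/\sqrt t)$ has Poincar\'e constant at most $51$. The point $y$ enters the law through the linear tilt $2y/t$. By~\eqref{eq:tweedie}, $\nabla^{m-1}g_t(y)$ is therefore $(2/t)^{m-1}$ times the joint cumulant of $g_{t/2}(X)$ and $m-1$ copies of $X$. Apply the cumulant bound.
\end{proof}

\subsection{Transport around a loop}\label{sec:loop}

In this subsection and the next, fix $y\in\R^d$, $r\in(0,1/2]$ and $0<t\le\min\{r^2,v_*^{-2}\}$. Put $\bar r=\sqrt{1-r^2}$. Let $\gamma$ be the standard Gaussian law of $\Xi=(\xi_1,\xi_2)\in\R^d\times\R^d$. For $a\in\R^2$ and $u\in\R^d$, write $a\cdot\Xi=a_1\xi_1+a_2\xi_2$ and $a\otimes u=(a_1u,a_2u)$. For $|a|<1$ define
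\[
\varphi(a,z)=t^{-1/2}\,V_{t(1-|a|^2)}(y+\sqrt t\,z),\qquad T_m(a,\Xi)=(\nabla_z^m\varphi)(a,a\cdot\Xi),
\]
\[
\mu_a(\D\Xi)=\exp\bigl(V_t(y)-\sqrt t\,\varphi(a,a\cdot\Xi)\bigr)\,\gamma(\D\Xi).
\]
Each $\mu_a$ is a probability measure, and it equals $\gamma$ at $a=0$. Under $\mu_a$, the point $y+\sqrt t\,a\cdot\Xi$ has law $\pi_{t\to t(1-|a|^2)}(\cdot\mid y)$, and $T_1$ is the value of $g_{t(1-|a|^2)}$ there.

For a tensor field $S$ whose last slot has dimension $2d$, let $\nabla_a^*S=-\mu_a^{-1}\sum_k\partial_k(\mu_aS_{\cdot k})$. We write $\nabla^*$ when the measure is $\gamma$. If $\Omega$ is an antisymmetric matrix field, then $\sum_{i,k}\Omega_{ik}\partial_i\partial_kf=0$, so every smooth tensor field $f$ satisfies
\begin{equation}\label{eq:skew}
\nabla f\;\nabla_a^*\Omega=\nabla_a^*(\nabla f\;\Omega).
\end{equation}

Let $T_m^{(j)}$ be $T_m$ with its last slot placed in the $j$-th block of $\R^{2d}$. The heat equation reads $\partial_{a_j}\varphi=-a_j(\tr\nabla_z^2\varphi-\sqrt t\,|\nabla_z\varphi|^2)$. Also, with inner product and divergence taken in the last slot,
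\[
\nabla_a^*T_m^{(j)}=\langle\xi_j+\sqrt t\,a_jT_1,T_m\rangle-a_j\operatorname{div}_zT_m .
\]
Put $\mathcal D_j=\partial_{a_j}-\sqrt t\,\langle T_1,\nabla_{\xi_j}\rangle$. Differentiating the heat equation $m$ times in $z$ and comparing gives
\begin{equation}\label{eq:material}
\partial_{a_j}\log\mu_a=-\sqrt t\,\nabla_a^*T_1^{(j)},\qquad
\mathcal D_jT_m=\nabla_a^*T_{m+1}^{(j)}+\sqrt t\,a_jQ_m\quad(m\ge1).
\end{equation}
Here $Q_m=\nabla_z^m|\nabla_z\varphi|^2-2\langle T_1,T_{m+1}\rangle$. Thus $Q_1=0$, and $Q_m$ is a sum of contractions of $T_i$ with $T_{m+2-i}$ along one slot, where $2\le i\le m$.

Fix smooth functions $\chi_1,\chi_2:[0,1]\to[0,1]$ as follows. The function $\chi_2$ rises from $0$ to $1$ on $[0,\frac14]$ and returns to $0$ on $[\frac12,\frac34]$. The function $\chi_1$ rises from $0$ to $1$ on $[\frac14,\frac12]$ and returns to $0$ on $[\frac34,1]$. Both are constant on the remaining quarters. For $0\le\eta\le r/2$ consider the rectangular loop
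\[
a(\rho,\eta)=(\bar r\chi_1(\rho),\,\eta\chi_2(\rho)),\qquad0\le\rho\le1,
\]
and denote its partial derivatives by $a_\rho$ and $a_\eta$. Along the loop,
\begin{equation}\label{eq:scale}
1-|a|^2\ge\tfrac12\,(1-\bar r^2\chi_1^2)\ge\tfrac12\max\{r^2,(1-\chi_1)^2\}.
\end{equation}
Define $\Psi=\Psi_{\rho,\eta}:\R^{2d}\to\R^{2d}$ and $F=F_{\rho,\eta}:\R^{2d}\to\R^d$ by
\begin{equation}\label{eq:transport}
\partial_\rho\Psi=-\sqrt t\,a_\rho\otimes F,\qquad F=T_1(a,\Psi),\qquad\Psi_{0,\eta}=\mathrm{id}.
\end{equation}
The velocity is smooth and globally Lipschitz. The first identity in~\eqref{eq:material} is its continuity equation, so $\Psi$ is a diffeomorphism which maps $\gamma$ to $\mu_a$. With $J=\nabla\Psi$, a change of variables gives
\begin{equation}\label{eq:pullback}
(\nabla_a^*S)\circ\Psi=\nabla^*\bigl((S\circ\Psi)\,J^{-\T}\bigr).
\end{equation}

\begin{lemma}\label{lem:variation}
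Define the antisymmetric $2d\times2d$ matrix fields
\[
\Omega=(a_\eta a_\rho^\T-a_\rho a_\eta^\T)\otimes T_2,\qquad\bar\Omega_{\rho,\eta}=\int_0^\rho J^{-1}(\Omega\circ\Psi)\,J^{-\T}\,\D\rho' .
\]
Then $\partial_\eta\Psi+\sqrt t\,a_\eta\otimes F=\sqrt t\,J\,\nabla^*\bar\Omega$. For every smooth tensor field $f(a,\Xi)$,
\begin{equation}\label{eq:chain}
\partial_\rho(f\circ\Psi)=(a_\rho\cdot\mathcal Df)\circ\Psi,\qquad
\partial_\eta(f\circ\Psi)=(a_\eta\cdot\mathcal Df)\circ\Psi+\sqrt t\,\nabla^*\bigl(\nabla(f\circ\Psi)\,\bar\Omega\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Define $w$ by $Jw=\partial_\eta\Psi+\sqrt t\,a_\eta\otimes F$. It vanishes at $\rho=0$. The chain rule gives the first identity in~\eqref{eq:chain}, and the second with last term $\nabla(f\circ\Psi)\,w$. Applying these to $f=T_1$,
\[
\partial_\rho(Jw)=\sqrt t\,(a_\eta\otimes\partial_\rho F-a_\rho\otimes\partial_\eta F)=\sqrt t\,(\nabla_a^*\Omega)\circ\Psi-\sqrt t\,a_\rho\otimes(\nabla F\,w),
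\]
where we used~\eqref{eq:material} with $m=1$. By~\eqref{eq:transport}, the last term, with its sign, is $(\partial_\rho J)w$. Therefore
\[
\partial_\rho w=\sqrt t\,J^{-1}\,(\nabla_a^*\Omega)\circ\Psi=\sqrt t\,\nabla^*\bigl(J^{-1}(\Omega\circ\Psi)J^{-\T}\bigr).
\]
The second equality is~\eqref{eq:skew} for $f=\Psi^{-1}$, followed by~\eqref{eq:pullback}. Hence $w=\sqrt t\,\nabla^*\bar\Omega$, and~\eqref{eq:skew} completes the proof of~\eqref{eq:chain}.
\end{proof}

The next lemma is our version of the centering identity of~\cite{Ope26}.

\begin{lemma}\label{lem:center}
Let $W=-\partial_\eta|_{\eta=0}\int_0^1a_\rho\otimes F_{\rho,\eta}\,\D\rho$. Then $W=\nabla^*\bar\Omega_{1,0}$. For $\sigma_1>0$, the flow $\dot\Xi_\theta=W(\Xi_\theta)/\sigma_1$ exists for all times and preserves $\gamma$. If $\Xi_0=(\xi_1,\xi_2)\sim\gamma$, then
\[
\sigma_1\xi_2+\int_0^1F_{1/2,0}(\Xi_\theta)\,\D\theta\ \sim\ \N(g_t(y),\sigma_1^2).
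\]
\end{lemma}

\begin{proof}
By~\eqref{eq:transport}, $\sqrt t\,W=\partial_\eta\Psi_{1,\eta}|_{\eta=0}$. At $\eta=0$ the loop retraces a segment, so $\Psi_{1,0}=\mathrm{id}$. Since $a_\eta=0$ at $\rho=1$, Lemma~\ref{lem:variation} gives $W=\nabla^*\bar\Omega_{1,0}$. Antisymmetry implies $\nabla^*W=0$.

At $\eta=0$ we have $\partial_{a_2}\varphi=0$. Differentiating~\eqref{eq:transport} then shows that $\partial_\eta\Psi$ solves a linear equation with bounded coefficients and a source of linear growth in $\Xi$. So $W$ is smooth with linear growth, and its flow is global and preserves $\gamma$.

The second block of $W$ is $-\int_0^1\chi_2'F_{\rho,0}\,\D\rho$. We have $F_{\rho,0}=g_t(y)$ on $[0,\frac14]$ and $F_{\rho,0}=F_{1/2,0}$ on $[\frac12,\frac34]$. This block is therefore $F_{1/2,0}-g_t(y)$. The variable in the statement thus equals $g_t(y)$ plus $\sigma_1$ times the second block of $\Xi_1$, and $\Xi_1\sim\gamma$.
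\end{proof}

\subsection{Derivative bounds}

\begin{proposition}\label{prop:derivatives}
For every integer $p\ge1$ there is $C_p$, depending only on $p$, such that the following fields have $L^2(\gamma)$-norm at most $C_p\sqrt d\,(r^{-1}\log8d)^{C_p}$:
\[
\partial_\rho^i\partial_\eta^jF_{\rho,\eta}\quad(1\le i+j\le p+1),\qquad(W\cdot\nabla)^pF_{1/2,0},\qquad(W\cdot\nabla)^pW .
\]
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the class of tensor fields of order at least two obtained from the generators $J$, $J^{-1}$ and $T_m\circ\Psi$ ($m\ge2$) by finitely many of the following operations:
\begin{itemize}
\item linear combinations, with coefficients polynomial in $\sqrt t$, $a$ and the derivatives of $a$;
\item permuting slots, and placing a slot in, or restricting it to, a block of $\R^{2d}$;
\item contracting one slot of a field with one slot of another;
\item applying $\nabla$ or $\int_0^\rho\D\rho'$, or applying $\nabla^*$ to a field of order at least three.
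\end{itemize}

\emph{Step 1: size.} We claim that every $S\in\mathcal C$ satisfies, for all $j\ge0$ and $2\le q<\infty$,
\begin{equation}\label{eq:tame}
\sup_{\rho,\eta}\,\bigl(\E_\gamma\|\nabla^jS\|_*^q\bigr)^{1/q}\le C\,(r^{-1}\log8d)^C,
\end{equation}
where $C$ depends only on $j$, $q$ and the formula defining $S$.

Lemma~\ref{lem:jets} and~\eqref{eq:scale} give $\|T_m\|_*\le C_mr^{1-m}$. Differentiate~\eqref{eq:transport} $j$ times in $\Xi$. This gives a linear equation for $\nabla^j\Psi$, with coefficient $-\sqrt t\,a_\rho a^\T\otimes(T_2\circ\Psi)$ of norm $O(\sqrt t/r)=O(1)$. Its source consists of tensors $T_m\circ\Psi$ contracted, one slot at a time, with lower derivatives of $\Psi$. Lemma~\ref{lem:contract}, Gr\"onwall's inequality and induction on $j$ give pointwise bounds of the form~\eqref{eq:tame} for $\nabla^j\Psi$, $j\ge1$. The equation for $J^{-1}$ gives $\|J^{-1}\|=O(1)$, and the chain rule then handles all derivatives of the generators.

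Contractions preserve~\eqref{eq:tame} by Lemma~\ref{lem:contract}, the product rule and H\"older's inequality. The operation $\nabla^*$ preserves it by Lemma~\ref{lem:div} and the identity $\nabla\nabla^*S=S+\nabla^*\nabla S$, in which $\nabla^*$ acts on the same slot on both sides. The other operations clearly preserve it. This proves the claim.

If $S\in\mathcal C$ has order two, the same identity shows that $\nabla\nabla^*S\in\mathcal C$. Gaussian integration by parts also gives
\begin{equation}\label{eq:sqrtd}
\E|\nabla^*S|^2\le\E\|S\|_{\mathrm{HS}}^2+\E\|\nabla S\|_{\mathrm{HS}}^2\le2d\,\bigl(\E\|S\|_*^2+\E\|\nabla S\|_*^2\bigr),
\end{equation}
because the matrix separating one slot from the others has rank at most $2d$.

\emph{Step 2: derivatives in $\rho$ and $\eta$.} Let $\partial$ be $\partial_\rho$ or $\partial_\eta$. Note that $\bar\Omega$ and $\nabla F$ belong to $\mathcal C$. By~\eqref{eq:material}, \eqref{eq:pullback} and~\eqref{eq:chain}, we have $\partial(T_m\circ\Psi)\in\mathcal C$ for $m\ge2$, and $\partial F=\nabla^*S$ for some $S\in\mathcal C$ of order two. Hence $\partial\nabla F\in\mathcal C$. From $J=I-\sqrt t\int_0^\rho a_\rho\otimes\nabla F$ we get $\partial J\in\mathcal C$, and then $\partial J^{-1}=-J^{-1}(\partial J)J^{-1}\in\mathcal C$.

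Since $\partial$ commutes with $\nabla$ and $\nabla^*$, induction on formulas shows that $\partial\mathcal C\subseteq\mathcal C$. Every mixed derivative of $F$ of positive order is therefore $\nabla^*S$ for some $S\in\mathcal C$, and~\eqref{eq:sqrtd} bounds it.

\emph{Step 3: derivatives along $W$.} By~\eqref{eq:skew}, $(W\cdot\nabla)f=\nabla^*(\nabla f\,\bar\Omega_{1,0})$. Suppose that $f$ is a vector field and $\nabla f$ satisfies~\eqref{eq:tame}. By Step 1, $(W\cdot\nabla)f$ is bounded through~\eqref{eq:sqrtd}, and its gradient again satisfies~\eqref{eq:tame}. Iterate this, starting from $f=F_{1/2,0}$ and from $f=W$.
\end{proof}

\subsection{Systems of scores}

We now fix the parameters, in the following order. Let $b=\delta/5$, $k=\lceil40/b\rceil$ and $c=b/(6k)$. Let $p$ be an even integer with $c(p-3)\ge21$. With $C_p$ from Proposition~\ref{prop:derivatives}, let $c'=\min\{c/2,1/(2C_p)\}$. Put
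\[
\sigma=\Lambda^b,\qquad h=\sigma^{-2},\qquad n=2\lceil\Lambda^c\rceil,\qquad r=\Lambda^{-c'},\qquad t_{\min}=B^{-2}\Lambda^{-42}.
\]
From here on, $C$ denotes constants depending only on $\delta$ and $s$. For large $\Lambda$ we have $h\le\min\{r^2,v_*^{-2}\}$ and $2p/r\le n\le\sigma$. The bound in Proposition~\ref{prop:derivatives} is at most $\Lambda^2$. Since $F_{0,\eta}=g_t(y)$, also $\|F_{\rho,\eta}-g_t(y)\|_{L^2}\le\Lambda^2$.

A \emph{system} $\Sy$ consists of finitely many known scales $t_i\in(0,h]$, vectors $c_i\in\R^d$ and scalars $\lambda_{ij}$. It stands for the equations
\[
u_i=g_{t_i}(x_i),\qquad x_i=c_i+\sum_j\lambda_{ij}u_j .
\]
Its \emph{load} is $A=\max_it_i^{-1/2}\sum_j|\lambda_{ij}|$. If $A\le1/10$, then by Lemma~\ref{lem:lip} the equations define a $\frac12$-contraction in the norm $\max_i|u_i|$. So they have a unique solution, and
\begin{equation}\label{eq:stable}
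u_i^*=g_{t_i}\Bigl(c_i+\sum_j\lambda_{ij}u_j^*+e_i\Bigr)\ \text{for all }i\quad\Longrightarrow\quad\max_i|u_i-u_i^*|\le10\max_i\frac{|e_i|}{\sqrt{t_i}}.
\end{equation}
Put $U(\Sy)=\Lambda^3+\max_i|u_i|$. The algorithm stores systems but never solves them.

We use three standard interpolation rules. By the Peano kernel formula, their error bounds hold for functions with values in $L^2(\gamma)$.
\begin{itemize}
\item Let $\rho_j=j/n$ for $0\le j\le n$. On each cell, integrate the interpolant at $p$ neighboring grid points. This gives weights with $\sum_{j'}|q_{jj'}|\le C$ such that $\sum_{j'}q_{jj'}f(\rho_{j'})$ approximates $\int_0^{\rho_j}f$ within $Cn^{-p}\sup\|f^{(p)}\|$.
\item Let $\eta_l=l/n$ for $0\le l\le p$. There are weights with $\sum_l|d_l|\le Cn$ such that $\sum_ld_lf(\eta_l)$ approximates $f'(0)$ within $Cn^{-p}\sup\|f^{(p+1)}\|$.
\item Let $\theta_1,\dots,\theta_p$ be the Gauss--Legendre nodes of $[0,1]$. Interpolation gives weights $w_m$ for $\int_0^1$ and $w_{mm'}$ for $\int_0^{\theta_m}$, with errors at most $C\sup\|f^{(p)}\|$. The $w_m$ are positive, sum to one and come in equal pairs, so $\sum_mw_m^2\le\frac12$.
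\end{itemize}
Put $\sigma_1^2=\sigma^2(1-\sum_mw_m^2)$.

Given a system $\Sy$, an index $i$ and vectors $Z,G\in\R^d$, we define an \emph{extension} $\Sy'$. Write $t=t_i$, $y=x_i$ and $\Xi=((Z-y)/(\bar r\sqrt t),G)$. Keep the old equations, and add unknowns $u_{mlj}$ with scales $t(1-|a(\rho_j,\eta_l)|^2)$ and arguments
\begin{equation}\label{eq:extension}
\begin{aligned}
x_{mlj}&=y+\sqrt t\;a(\rho_j,\eta_l)\cdot\Bigl(\widehat\Xi_m-\sqrt t\sum_{j'}q_{jj'}\,a_\rho(\rho_{j'},\eta_l)\otimes u_{mlj'}\Bigr),\\
\widehat\Xi_m&=\Xi-\frac1{\sigma_1}\sum_{m',l',j'}w_{mm'}\,d_{l'}\,q_{nj'}\;a_\rho(\rho_{j'},\eta_{l'})\otimes u_{m'l'j'} .
\end{aligned}
\end{equation}
These discretize~\eqref{eq:transport} and the flow of Lemma~\ref{lem:center}. Although $y$ and $\Xi$ are unknown, $\Sy'$ is a system with known data, because
\begin{equation}\label{eq:known}
y+\sqrt t\,a\cdot\Xi=(1-\chi_1)\Bigl(c_i+\sum_j\lambda_{ij}u_j\Bigr)+\chi_1Z+\sqrt t\,\eta\chi_2\,G .
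\end{equation}
The $p$ indices $i_m=(m,0,n/2)$ have scale $r^2t$.

\begin{lemma}\label{lem:extension}
If $\Sy$ has load $A$, then $\Sy'$ has at most $Cn$ new unknowns and load at most $\sqrt2A+Cn^2/\sigma$. Suppose that this is at most $1/10$.
\begin{enumerate}
\item Changing $Z$ by $z$ changes the solution of $\Sy'$ by at most $15\,|z|/(r\sqrt t)$.
\item If $Z\sim\N(x_i,\bar r^2t)$ and $G\sim\N(0,1)$ are independent, then $\E U(\Sy')\le3U(\Sy)$. Moreover, the law of $\sigma_1G+\sum_mw_mu_{i_m}$ is within $W_1$-distance $\Lambda^{-20}U(\Sy)$ of $\N(u_i,\sigma_1^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a new equation, the old unknowns have coefficients of total size at most $(1-\chi_1)A\sqrt t$. The new ones have total size at most $C\sqrt t\,(n/\sigma+\sqrt t)$. The bound on the load follows from~\eqref{eq:scale}, $\sqrt t\le1/\sigma$ and $1/r\le n$. Part 1 follows from~\eqref{eq:known}, \eqref{eq:stable} and~\eqref{eq:scale}.

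In part 2 we have $\Xi\sim\gamma$. Run the flow of Lemma~\ref{lem:center} from $\Xi$. Put $u^*_{mlj}=F_{\rho_j,\eta_l}(\Xi_{\theta_m})$, and let $u^*=u$ on the old indices. The exact argument of $u^*_{mlj}$ is $y+\sqrt t\,a\cdot\Psi_{\rho_j,\eta_l}(\Xi_{\theta_m})$. Formula~\eqref{eq:extension}, evaluated at $u^*$, results from it by three replacements: quadrature in~\eqref{eq:transport}, quadrature in $\Xi_{\theta_m}=\Xi+\sigma_1^{-1}\int_0^{\theta_m}W(\Xi_\theta)\,\D\theta$, and differencing and quadrature in the definition of $W$.

Each $\Xi_\theta$ has law $\gamma$, and $\partial_\theta$ acts as $\sigma_1^{-1}W\cdot\nabla$. Proposition~\ref{prop:derivatives} therefore bounds the defects by
\[
\|e_{mlj}\|_{L^2}\le C\sqrt t\,(n^{1-p}+\sigma^{-p})\,(\Lambda^2+|u_i|).
\]
Apply~\eqref{eq:stable}, bounding the maximum by the sum over the $Cn$ new indices:
\[
\E\max|u-u^*|\le Cn^{3-p}\,U(\Sy)\le C\Lambda^{-21}U(\Sy).
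\]
Similarly $\E\max_{m,l,j}|u^*_{mlj}|\le|u_i|+Cn\Lambda^2$, which gives $\E U(\Sy')\le3U(\Sy)$. Finally, $\sum_mw_mu^*_{i_m}$ is within $C\sigma^{-p}\Lambda^2$ of $\int_0^1F_{1/2,0}(\Xi_\theta)\,\D\theta$ in $L^2$. Lemma~\ref{lem:center} finishes the proof.
\end{proof}

\subsection{The recursion}

The procedure $\Mean(\Sy,i,\ell)$ aims to sample from $\N(u_i,\sigma^2)$. The integer $\ell\le k$ is a budget. All recursive calls use fresh randomness.
\begin{enumerate}
\item If $\ell=0$, return a draw from $\N(0,\sigma^2)$.
\item Otherwise, if $t_i\le t_{\min}$, query the gradient oracle at $c_i$, add $\N(0,\sigma^2)$ noise, and return the result.
\item Otherwise, for each index $j$ let $\hat u_j$ be the average of $n^5$ calls to $\Mean(\Sy,j,\ell-1)$. With $v=\bar r^2t_i$, draw
\begin{equation}\label{eq:absorb}
Z\sim\N\Bigl(c_i+\sum_j\lambda_{ij}\hat u_j,\ \ v-\sigma^2n^{-5}\sum_j\lambda_{ij}^2\Bigr).
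\end{equation}
Draw $G\sim\N(0,1)$, form the extension $\Sy'$, and return $\sigma_1G+\sum_mw_m\,\Mean(\Sy',i_m,\ell)$.
\end{enumerate}
If the calls defining $\hat u_j$ were exact, then $Z$ would have law exactly $\N(x_i,v)$.

\begin{proposition}\label{prop:mean}
Let $\Sy$ have at most $Cn$ unknowns and load at most $Cn^2/\sigma$. Then $\Mean(\Sy,i,k)$ is well defined and generates at most $C\Lambda^b$ calls. Its law is within $W_1$-distance $C\Lambda^{-20}U(\Sy)$ of $\N(u_i,\sigma^2)$.
\end{proposition}

\begin{proof}
\emph{Cost.} Choose a constant $D$ with $r^{2D}h\le t_{\min}$. Each recursive call either lowers the budget and keeps the system, or extends the system and multiplies the scale by $r^2$. Calls of the second kind occur at most $D$ times in a row. So every system which appears has been extended at most $kD$ times. By Lemma~\ref{lem:extension}, it has at most $Cn$ unknowns and load $A\le Cn^2/\sigma\le1/10$. Also $\sigma^2n^{-5}A^2t_i\le t_i/10$, so the variance in~\eqref{eq:absorb} is positive.

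A call with budget $\ell$ generates at most $p^{D+1}$ calls with that budget. Each of these makes at most $Cn^6$ calls with budget $\ell-1$. The total is at most $Cn^{6k}\le C\Lambda^b$.

\emph{Error.} The scales and coefficients of all these systems are deterministic; only the vectors $c_i$ are random. Let $e_{\ell,j}$ be the supremum of
\[
W_1\bigl(\Mean(\Sy,i,\ell),\,\N(u_i,\sigma^2)\bigr)\big/\,U(\Sy)
\]
over all calls in the recursion with budget $\ell$ and $r^{2j}t_i\le t_{\min}$, and over all values of those vectors. Put $e_\ell=e_{\ell,D}$. Clearly $e_0\le1$. Let $\ell\ge1$, and assume inductively that $e_{\ell-1}\le1$.

Suppose that $t=t_i\le t_{\min}$, and let $X\sim\pi_{t\to0}(\cdot\mid x_i)$. By~\eqref{eq:tweedie} we have $u_i=\E\nabla V(X)$, $\E X=x_i-tu_i$ and $\cov X\preceq2tI$. The error in step 2 is therefore at most
\[
\Lambda^{-20}+B\,\E|X-c_i|\le\Lambda^{-20}+B\,\bigl(\sqrt{2td}+t\,U(\Sy)+A\sqrt t\,U(\Sy)\bigr)\le\Lambda^{-20}U(\Sy).
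\]
Thus $e_{\ell,0}\le\Lambda^{-20}$.

In step 3, couple each call with budget $\ell-1$ to its ideal Gaussian, independently. This couples $Z$ to some $Z^*\sim\N(x_i,\bar r^2t)$ with $\E|Z-Z^*|\le A\sqrt t\,e_{\ell-1}U(\Sy)$. By part 1 of Lemma~\ref{lem:extension}, the solutions of the extensions by $(Z,G)$ and by $(Z^*,G)$ differ in expectation by at most $Cn^3\sigma^{-1}e_{\ell-1}U(\Sy)$. In particular, the actual extension satisfies $\E U(\Sy')\le4U(\Sy)$.

We now compare in three stages. First, conditionally on $(Z,G)$, replace each call $\Mean(\Sy',i_m,\ell)$ by its ideal Gaussian. The output becomes $\sigma_1G+\sum_mw_mu_{i_m}$ plus independent Gaussian noise of variance $\sigma^2-\sigma_1^2$. Second, replace $Z$ by $Z^*$. Third, apply part 2 of Lemma~\ref{lem:extension}. The three errors add up to
\[
e_{\ell,j}\le4e_{\ell,j-1}+Cn^3\sigma^{-1}e_{\ell-1}+\Lambda^{-20}.
\]
Since $D$ is a constant and $3c\le b/4$, for large $\Lambda$ we get $e_\ell\le\Lambda^{-b/2}e_{\ell-1}+C\Lambda^{-20}\le1$. As $bk/2\ge20$, it follows that $e_k\le C\Lambda^{-20}$.
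\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}

For $t\le h$ and $t'\in\{t/2,t\}$, let $P_{t,t'}(y,\cdot)=\pi_{t\to r^2t}(\cdot\mid y)*\N(0,t'-r^2t)$. This kernel maps $\pi_t$ to $\pi_{t'}$.

\begin{lemma}\label{lem:kernel}
Given $y$, one can sample from $P_{t,t'}(y,\cdot)$ within total variation distance $C\Lambda^{-20}(\Lambda^3+\sqrt t\,|g_t(y)|)$, using at most $Cn^6\Lambda^b$ calls of $\Mean$ in total.
\end{lemma}

\begin{proof}
Draw $\Xi\sim\gamma$. Form the system $\Sy$ with indices $0\le j\le n$, scales $t(1-|a(\rho_j,0)|^2)$ and arguments
\[
x_j=y+\sqrt t\;a(\rho_j,0)\cdot\Bigl(\Xi-\sqrt t\sum_{j'}q_{jj'}\,a_\rho(\rho_{j'},0)\otimes u_{j'}\Bigr).
\]
The coefficients in each equation have total size at most $Ct$, so the load is at most $Cn/\sigma$. Put $\bar U=\Lambda^3+|g_t(y)|$. The values $u_j^*=F_{\rho_j,0}(\Xi)$ have defects of $L^2$-norm at most $Ctn^{-p}\bar U$. As in Lemma~\ref{lem:extension}, we get $\E U(\Sy)\le3\bar U$ and $\E\max|u-u^*|\le\Lambda^{-20}\bar U$. Hence $x_{n/2}$ is within $Ct\Lambda^{-20}\bar U$ in $L^1$ of $y+\sqrt t\,a\cdot\Psi_{1/2,0}(\Xi)$, whose law is $\pi_{t\to r^2t}(\cdot\mid y)$.

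Now draw $Z$ as in~\eqref{eq:absorb}, with $i=n/2$, $v=t/8$ and calls of budget $k$. By Proposition~\ref{prop:mean}, the law of $Z$ is within $W_1$-distance $Ct\Lambda^{-20}\bar U$ of $\pi_{t\to r^2t}(\cdot\mid y)*\N(0,t/8)$. Add independent Gaussian noise of variance $t'-r^2t-t/8\ge t/8$. The result follows from $\|\N(x,v)-\N(x',v)\|_{\mathsf{TV}}\le|x-x'|/\sqrt v$.
\end{proof}

Consider the following ideal chain. Start from $\mu_0*\N(0,h)$ and apply $P_{h,h}$ a total of $N_1$ times. Then apply $P_{t,t/2}$ for $t=h,h/2,\dots$ until the scale is at most $\Lambda^{-6}$. The algorithm runs this chain using Lemma~\ref{lem:kernel}.

\emph{Mixing.} The first phase is the $y$-chain of the proximal sampler for $\pi_{r^2h}$, with step size $(1-r^2)h$. The measure $\pi_{r^2h}$ is a $\sqrt2$-Lipschitz image of $\pi\otimes\N(0,r^2h)$, so it satisfies~\eqref{eq:loi} with constant $O(\kappa)$. By Theorem~\ref{thm:prox}, data processing and Pinsker's inequality,
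\[
N_1=O\bigl(\kappa\,\Delta^{2/\alpha-1}\Lambda^{2b}\log\Lambda\bigr)
\]
steps bring the law within $\varepsilon/2$ of $\pi_h$. After the second phase, it is within $\varepsilon/2$ of $\pi_t$ for some $t\le\Lambda^{-6}$. Since $\I(\pi)=\E_\pi\nabla^2V$, \eqref{eq:fs} gives $\|\I(\pi)\|\le3$. Hence $\|\pi_t-\pi\|_{\mathsf{TV}}\le\frac12(t\tr\I(\pi))^{1/2}\le\Lambda^{-2}$.

\emph{Implementation error.} By~\eqref{eq:tweedie}, under $\pi_t$ the vector $\sqrt t\,g_t$ is a conditional expectation of a standard Gaussian. Jensen's inequality gives $\E_{\pi_t}\exp(t|g_t|^2/4)\le2^{d/2}$. Every law $\nu$ of the ideal chain at scale $t$ has $\mathsf{KL}(\nu\,\|\,\pi_t)\le2\Delta$, by data processing. The Donsker--Varadhan inequality then gives $\E_\nu\,t|g_t|^2\le8\Delta+2d$. Replace the kernels one at a time, starting from the last, so that each error is averaged under an ideal law. Each replacement costs at most $C\Lambda^{-17}$, and there are at most $\Lambda^2$ steps. Including the smoothing in Section~\ref{sec:heat}, the total error is at most $\varepsilon$.

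\emph{Cost.} There are at most $C\kappa\Delta^{2/\alpha-1}\Lambda^{3b+6c}\log\Lambda$ calls. Each makes at most one query and accounts for at most $Cn^2d$ other operations. Since $3b+8c<\delta$, the theorem follows. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $V^0(x)=\sum_i(1+x_i^2)^{\alpha/2}$ and $\mu_0\propto e^{-V^0}$. This measure satisfies~\eqref{eq:loi} with constant $O(1)$~\cite{LO00}. Since $s\ge\alpha-1$, the gradient of $V^0$ is $s$-H\"older with constant $O(\sqrt d)$. Fix a smooth nondecreasing $\zeta$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $v\in\{\pm1\}^d$, put
\[
V^v(x)=V^0(x)-\log(100\cdot2^d)\prod_i\zeta(d\,v_ix_i),\qquad\pi^v\propto e^{-V^v}.
\]
The perturbation has gradient and Hessian bounded by $d^{O(1)}$, so $L=d^{O(1)}$. Its oscillation gives $\CL=O(2^d)$. The perturbation and its gradient vanish outside the open orthant $O_v$ with signs $v$.

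The marginals of $\mu_0$ have density at most $0.57$. So the set where all $v_ix_i\ge1/d$ has $\mu_0$-mass at least $2^{-d}(1-1.14/d)^d\ge0.18\cdot2^{-d}$. It follows that $\pi^v(O_v)\ge0.9$. Also $\mu_0\le101\,\pi^v$, so $\Delta=O(1)$.

Run an algorithm with budget $N$ on $V^0$. Its queries and output meet at most $N+1$ open orthants. For uniformly random $v$, with probability at least $1-(N+1)2^{-d}$, the run on $V^v$ is identical and its output misses $O_v$. Accuracy $1/10$ therefore forces $N+1\ge0.8\cdot2^d$. \qed

\section{Conclusion}

Under form smoothness, the query complexity of sampling matches the continuous-time mixing bound up to a subpolynomial factor, across the whole range from Poincar\'e to log-Sobolev. Several questions remain.
\begin{itemize}
\item The constants $C_{\delta,s}$ are very large, and the dependence on the accuracy is $\varepsilon^{-\delta}$. Is there a practical algorithm, or one with polylogarithmic dependence on $1/\varepsilon$?
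\item For convex $V$, can $\kappa$ be replaced by $\sqrt\kappa$, and can~\eqref{eq:modulus} be dropped when only a black-box subgradient oracle is available?
\item Hard constraints are not form smooth. Which constrained targets can be sampled with $d^{o(1)}$ queries?
\end{itemize}

\appendix

\section{Additional technical lemmas}

All slots below have dimension at most $2d$. Estimates of this kind are also the basis of the derivative bounds in~\cite{Ope26}. The rotation argument in Lemma~\ref{lem:div} is due to Maurey and Pisier~\cite{Pis86}.

\begin{lemma}\label{lem:contract}
If $S$ and $T$ have order at least two, then their contraction along one slot has $\|\cdot\|_*$-norm at most $\|S\|_*\|T\|_*$.
\end{lemma}

\begin{proof}
Divide the free slots into two nonempty groups $I_1\cup J_1$ and $I_2\cup J_2$, where the $I$'s belong to $S$ and the $J$'s to $T$. After exchanging the groups if necessary, $I_1$ and $J_2$ are both nonempty. Let $k$ be the contracted slot. View $S$ as a map from $I_1$ to $I_2\cup\{k\}$, and $T$ as a map from $\{k\}\cup J_1$ to $J_2$. The matrix in question is $(\mathrm{id}_{I_2}\otimes T)(S\otimes\mathrm{id}_{J_1})$.
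\end{proof}

\begin{lemma}\label{lem:div}
Write $\|S\|_q=(\E_\gamma\|S\|_*^q)^{1/q}$ for $q\ge2$. For a smooth tensor field $S$ of order $m\ge3$,
\[
\|\nabla^*S\|_q\le C_{m,q}\,(\log8d)^{3/2}\,\bigl(\|S\|_q+\|\nabla S\|_q+\|\nabla^2S\|_q\bigr).
\]
\end{lemma}

\begin{proof}
Let $T$ be a fixed tensor of order between $3$ and $m+2$, and let $T[G]$ be its contraction with a standard Gaussian vector. Each flattening of $T[G]$ is a Gaussian matrix series whose variance parameter is at most $\|T\|_*^2$. By~\cite[Theorem 1.5]{Tro12}, its norm exceeds $x\|T\|_*$ with probability at most $2(2d)^me^{-x^2/2}$. Hence
\begin{equation}\label{eq:khintchine}
(\E\|T[G]\|_*^q)^{1/q}\le\omega\,\|T\|_*,\qquad\omega=C_{m,q}\sqrt{\log8d}.
\end{equation}

Let $P_\tau$ be the Ornstein--Uhlenbeck semigroup, with $\tau\in(0,1]$, and write $e^{-\tau}=\cos\vartheta$. For independent $\Xi,G\sim\gamma$, the vectors $X=\Xi\cos\vartheta+G\sin\vartheta$ and $X'=\Xi\sin\vartheta-G\cos\vartheta$ are independent standard Gaussians. Integration by parts in $G$ gives $\nabla^*P_\tau S(\Xi)=\E[S(X)[X']\mid\Xi]/\sin\vartheta$. Also, the derivative of $S(X)$ in $\vartheta$ is $-\nabla S(X)[X']$. So~\eqref{eq:khintchine} gives
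\[
\|\nabla^*P_\tau S\|_q\le C\omega\,\tau^{-1/2}\|S\|_q,\qquad\|(1-P_\tau)S\|_q\le C\omega\,\tau^{1/2}\|\nabla S\|_q .
\]
Since $\nabla(1-P_\tau)S=(1-P_\tau)\nabla S+(1-e^{-\tau})P_\tau\nabla S$, applying the second bound twice yields
\[
\|(1-P_\tau)^2S\|_q\le C\omega^2\tau\,(\|\nabla S\|_q+\|\nabla^2S\|_q).
\]
Put $R_\tau=P_\tau(2-P_\tau)$. Then $R_\tau-R_{2\tau}=P_\tau(2+P_\tau)(1-P_\tau)^2$, and $P_\tau$ is a contraction for $\|\cdot\|_q$. Therefore
\[
\|\nabla^*R_1S\|_q\le C\omega\|S\|_q,\qquad\|\nabla^*(R_\tau-R_{2\tau})S\|_q\le C\omega^3\tau^{1/2}\,(\|\nabla S\|_q+\|\nabla^2S\|_q).
\]
Sum over $\tau=2^{-j}$, $j\ge1$. Since $\nabla^*R_\tau S\to\nabla^*S$ in $L^2(\gamma)$ as $\tau\to0$, Fatou's lemma concludes the proof.
\end{proof}

\begin{thebibliography}{CCSW22}
\small
\bibitem[Bob03]{Bob03} S.~G.~Bobkov. Spectral gap and concentration for some spherically symmetric probability measures. \emph{Geometric Aspects of Functional Analysis}, 2003.
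\bibitem[BP24]{BP24} G.~Brigati and F.~Pedrotti. Heat flow, log-concavity, and Lipschitz transport maps. arXiv:2404.15205.
\bibitem[Cha04]{Cha04} D.~Chafa\"i. Entropies, convexity, and functional inequalities. \emph{J.\ Math.\ Kyoto Univ.} 44, 2004.
\bibitem[CCDR26]{CCDR26} F.~Chen, S.~Chewi, C.~Daskalakis and A.~Rakhlin. High-accuracy sampling for diffusion models and log-concave distributions. arXiv:2602.01338.
\bibitem[CCLZ26]{CCLZ26} F.~Chen, S.~Chewi, J.~Lu and M.~S.~Zhang. High-accuracy simulation of Picard HMC, part I: Gaussian cloud correction. arXiv:2609.38710.
\bibitem[CCSW22]{CCSW22} Y.~Chen, S.~Chewi, A.~Salim and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. arXiv:2202.06386.
\bibitem[CEL+21]{CELSZ} S.~Chewi, M.~A.~Erdogdu, M.~Li, R.~Shen and M.~S.~Zhang. Analysis of Langevin Monte Carlo from Poincar\'e to log-Sobolev. arXiv:2112.12662.
\bibitem[DMP18]{DMP18} A.~Durmus, \'E.~Moulines and M.~Pereyra. Efficient Bayesian computation by proximal Markov chain Monte Carlo: when Langevin meets Moreau. \emph{SIAM J.\ Imaging Sci.} 11, 2018.
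\bibitem[FYC23]{FYC23} J.~Fan, B.~Yuan and Y.~Chen. Improved dimension dependence of a proximal algorithm for sampling. \emph{COLT}, 2023.
\bibitem[FMS23]{FMS23} M.~Fathi, D.~Mikulincer and Y.~Shenfeld. Transportation onto log-Lipschitz perturbations. arXiv:2305.03786.
\bibitem[GYH+26]{Guo26} W.~Guo, B.~Yuan, Y.~He, J.~Liang, M.~Tao and Y.~Chen. Subpolynomial-query proximal sampling beyond log-concavity. arXiv:2611.03442.
\bibitem[LO00]{LO00} R.~Lata\l{}a and K.~Oleszkiewicz. Between Sobolev and Poincar\'e. \emph{Geometric Aspects of Functional Analysis}, 2000.
\bibitem[LST21]{LST21} Y.~T.~Lee, R.~Shen and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. \emph{COLT}, 2021.
\bibitem[LC26]{LC26} L.~Liu and S.~Chewi. A proximal gradient algorithm for composite log-concave sampling. arXiv:2605.12461.
\bibitem[MV05]{MV05} V.~G.~Maz'ya and I.~E.~Verbitsky. Infinitesimal form boundedness and Trudinger's subordination for the Schr\"odinger operator. \emph{Invent.\ Math.} 162, 2005.
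\bibitem[Ope26]{Ope26} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, github.com/openai/math, September 2026.
\bibitem[Pis86]{Pis86} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. \emph{Probability and Analysis}, Lecture Notes in Math.\ 1206, 1986.
\bibitem[Tro12]{Tro12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found.\ Comput.\ Math.} 12, 2012.
\bibitem[VW19]{VW19} S.~Vempala and A.~Wibisono. Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices. \emph{NeurIPS}, 2019.
\bibitem[ZW26]{ZW26} Z.~Zou and M.~Wang. The serial sampling exponent under functional inequalities. arXiv:2612.37448.
\end{thebibliography}

\end{document}
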